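\documentclass[12pt]{amsart}

\title{Interval Decomposition, One Hyperplane at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Addendum}[equation]{Addendum}

\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Caution}[equation]{Caution}

\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Uu}{\mathbb{U}}
\newcommand{\Vv}{\mathbb{V}}
\newcommand{\Ww}{\mathbb{W}}
\newcommand{\Ii}{\mathbb{I}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Span}{\operatorname{Span}}

\begin{document}

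\begin{abstract}
We give a short proof of the interval decomposition theorem for zigzag modules, including the multiplicity formulas of Carlsson and de~Silva. We follow one vector along the diagram to find an interval submodule, and cut out a complement at all indices at once with a single hyperplane. The argument uses only the fact that a vector outside a subspace lies outside some hyperplane containing that subspace.
\end{abstract}

\maketitle

%------------------------------------------------------------------
\section{Introduction}
\label{sec:intro}

\subsection{Overview}

In this paper we give a new proof of the theorem on which zigzag persistence rests: a finite sequence of vector spaces, joined by linear maps pointing in either direction, is a direct sum of \emph{interval modules}. This is the case $A_n$ of Gabriel's theorem~\cite{Gabriel}. Carlsson and de~Silva~\cite[Theorem~4.1]{CdS} proved a more precise version, which expresses the multiplicity of every interval in terms of certain filtrations. It is their version that we prove.

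There are two tasks:
\begin{itemize}
\item
To split one interval off a nonzero module (Section~\ref{subsec:split}).
\item
To count the intervals, once a decomposition is known to exist (Section~\ref{subsec:count}).
\end{itemize}
The second is bookkeeping. For the first, we take a nonzero vector in the leftmost nonzero space and move it to the right by images and preimages. We stop just before the resulting set becomes empty or acquires the zero vector. This produces an interval submodule. It also guarantees that one hyperplane, in the direct sum of the spaces visited, cuts out a complement.

\subsection{Earlier proofs}

The theorem has been proved many times. Bernstein, Gelfand and Ponomarev~\cite{BGP} use reflection functors. Carlsson and de~Silva develop a decomposition theory for filtered vector spaces, lift it to a class of `streamlined' modules, and then break an arbitrary module into streamlined pieces. Proofs by matrix reduction appear in~\cite{CDN,JNT}. Recently Chu, Kaji and Kang~\cite{CKK} have shown how to shorten a redundant spanning family of intervals, by ordering the endpoints and then cutting and regluing.

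The simplest proof known to us is that of Ringel~\cite{Ringel}. It is an induction on the length. The inductive hypothesis is applied on both sides of the second index, and again on both sides of the last index but one, to reach a module whose inner maps are isomorphisms. These are contracted. Length~2 and three orientations of length~3 are then treated by hand, the latter by choosing a basis compatible with two subspaces. Multiplicities are not discussed.

The splitting argument below replaces all of these stages by one construction, valid for every length and orientation. It does not appeal to the decomposition of any shorter module, and it involves no filtrations, compatible bases or orderings of intervals. The direction of an arrow calls for a separate argument only at the one index where we stop.

Several ingredients are borrowed. When all maps point forwards, it is familiar that a vector in the first space generates a summand; Botnan and Crawley-Boevey~\cite[Lemma~2.1 and Section~4]{BCB} obtain the retraction from a colimit. For tree quivers, Kinser~\cite[Section~5]{Kinser} shows that the image of the map from limit to colimit gives a summand; see also~\cite{CL,KM}. Our hyperplane comes from a colimit in the same way, and these are the closest antecedents of the argument. Transport by images and preimages is the basic operation in~\cite{CdS}, and in the method of functorial filtrations~\cite{Ringel75,CB}. What we add is the stopping rule, with a direct check that it always keeps the chosen vector nonzero in the relevant quotient of the colimit. The counting argument is essentially one that Carlsson and de~Silva use for their localisation theorem~\cite[Theorem~5.3]{CdS}. No result from these papers is assumed.

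\subsection{Organisation of the paper}

Section~\ref{sec:modules} sets up notation and states the theorem. Section~\ref{sec:proof} contains the whole proof. Section~\ref{sec:infinite} is a supplement: Ringel's proof allows infinite-dimensional spaces, and we show that the present method does too.

%------------------------------------------------------------------
\section{Zigzag Modules and Their Intervals}
\label{sec:modules}

Fix a field~$\Ff$. Until Section~\ref{sec:infinite}, vector spaces have finite dimension. The terminology is that of~\cite{CdS}.

\subsection{Zigzag modules}

A \textbf{zigzag module} $\Vv$ of length~$n$ consists of vector spaces $V_1, \dots, V_n$ and, for each $k<n$, one linear map
\[
f_k \colon V_k \to V_{k+1} \quad \text{(case $f$)}
\qquad \text{or} \qquad
g_k \colon V_{k+1} \to V_k \quad \text{(case $g$)}.
\]
The directions are arbitrary but fixed. To avoid treating the last index separately, we always append the forward map $f_n \colon V_n \to V_{n+1} = 0$.

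A \textbf{submodule} is a family of subspaces preserved by the maps. For submodules $\Uu, \Ww$ we write $\Vv = \Uu \oplus \Ww$ if $V_k = U_k \oplus W_k$ for every~$k$, and we then call $\Uu$ and $\Ww$ \textbf{summands}. For $1 \leq b \leq d \leq n$, the \textbf{interval} $\Ii(b,d)$ has a copy of $\Ff$ at each of the indices $b, \dots, d$, joined by identity maps, and is zero elsewhere. We say that it is \textbf{born} at~$b$ and \textbf{dies} at~$d$.

\begin{Definition}
Vectors $u \in V_k$ and $u' \in V_{k+1}$ are \textbf{linked}, written $u \sim u'$, if $u' = f_k(u)$ in case~$f$, or $u = g_k(u')$ in case~$g$. A \textbf{chain} is a sequence $u_1 \sim u_2 \sim \dots \sim u_k$ with $u_j \in V_j$.
\end{Definition}

In both cases the linked pairs form a subspace of $V_k \times V_{k+1}$, namely the graph of the map.

\subsection{The interval decomposition theorem}

The following notation is needed only to state the multiplicities.

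\begin{Definition}
\label{def:filt}
The \textbf{right-filtration} $\Rr_k = (R^k_0, \dots, R^k_k)$ of~$V_k$ and the \textbf{birth-time index} $b^k = (b^k_1, \dots, b^k_k)$ are given by $\Rr_1 = (0, V_1)$, $b^1 = (1)$, and
\begin{align*}
\Rr_{k+1} &= (f_k(R^k_0), \dots, f_k(R^k_k), V_{k+1}),
& b^{k+1} &= (b^k_1, \dots, b^k_k, k+1)
&& \text{in case $f$,}
\\
\Rr_{k+1} &= (0, g_k^{-1}(R^k_0), \dots, g_k^{-1}(R^k_k)),
& b^{k+1} &= (k+1, b^k_1, \dots, b^k_k)
&& \text{in case $g$.}
\end{align*}
\end{Definition}

Thus $0 = R^k_0 \leq \dots \leq R^k_k = V_k$, and $b^k$ is a permutation of $(1, \dots, k)$. For a subspace $K \leq V_k$, let $\dim(\Rr_k \cap K)$ be the vector with entries
\[
\dim(R^k_i \cap K) - \dim(R^k_{i-1} \cap K), \qquad i = 1, \dots, k.
\]
When $K = V_k$ we write this as $\dim(\Rr_k) = (r^k_1, \dots, r^k_k)$.

\begin{Theorem}[Interval decomposition; {\cite[Theorem~4.1]{CdS}}]
\label{thm:main}
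Let $\Vv$ be a zigzag module of length~$n$. For $1 \leq k \leq n$ put
\[
(c^k_1, \dots, c^k_k) =
\begin{cases}
\dim(\Rr_k \cap \Ker(f_k)) & \text{in case $f$,} \\
\dim(\Rr_k) - \dim(\Rr_k \cap \Img(g_k)) & \text{in case $g$,}
\end{cases}
\]
so that in particular $(c^n_1, \dots, c^n_n) = \dim(\Rr_n)$. Then
\[
\Vv \cong \bigoplus_{1 \leq i \leq k \leq n} c^k_i \, \Ii(b^k_i, k),
\]
and every decomposition of $\Vv$ into intervals has these multiplicities.
\end{Theorem}

\begin{Addendum}[{\cite[Addendum~4.2]{CdS}}]
\label{add:main}
We have $c^k_i = r^k_i - r^{k+1}_i$ in case~$f$, and $c^k_i = r^k_i - r^{k+1}_{i+1}$ in case~$g$. Here $r^{n+1}_i = 0$.
\end{Addendum}

\begin{Remark}
Gabriel's formulation, that the indecomposable modules are exactly the intervals, follows at once. An indecomposable module is an interval because a decomposition exists, and an interval is indecomposable because the multiplicities are unique.
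\end{Remark}

%------------------------------------------------------------------
\section{From One Vector to the Barcode}
\label{sec:proof}

\subsection{Splitting off an interval}
\label{subsec:split}

The existence of a decomposition comes down to the following lemma.

\begin{Lemma}[Splitting Lemma]
\label{lem:split}
Any nonzero vector $v$ in the first nonzero space of a zigzag module lies in a summand isomorphic to an interval.
\end{Lemma}

\begin{proof}
Discarding zero spaces on the left, we may suppose that $v \in V_1$.

\smallskip
\emph{Step 1: the interval.}
Let $A_k \subseteq V_k$ be the set of last terms of chains $v = u_1 \sim \dots \sim u_k$. Thus $A_1 = \{v\}$, and $A_{k+1}$ is $f_k(A_k)$ or $g_k^{-1}(A_k)$. Let $d$ be the first index such that
\[
\text{$A_{d+1}$ is empty or contains $0$.}
\]
It exists because $V_{n+1} = 0$. The sets $A_1, \dots, A_d$ are nonempty and do not contain~$0$. Consider the map between $V_d$ and $V_{d+1}$.
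\begin{itemize}
\item
Case $f$. The set $f_d(A_d)$ is nonempty, so it contains~$0$. Choose $x_d \in A_d$ with $f_d(x_d) = 0$, and put $Z = 0$.
\item
Case $g$. The set $g_d^{-1}(A_d)$ does not contain~$0$, so it is empty. Choose any $x_d \in A_d$, and put $Z = \Img(g_d)$.
\end{itemize}
In both cases $A_d \cap Z = \emptyset$. Take a chain $v = x_1 \sim \dots \sim x_d$. Its terms are nonzero, and by the choice of $x_d$ they span a submodule $\Uu \cong \Ii(1,d)$.

\smallskip
\emph{Step 2: the hyperplane.}
In $E = V_1 \oplus \dots \oplus V_d$, let $B$ be the subspace consisting of all sums
\[
(u_1 - u_1') + \dots + (u_{d-1} - u_{d-1}') + z,
\qquad
u_k \in V_k, \quad u_k \sim u_k', \quad z \in Z.
\]
If such a sum were equal to~$v$, comparing components would give
\[
v = u_1, \quad u_1' = u_2, \quad \dots, \quad u_{d-1}' = z
\]
(just $v = z$ when $d = 1$). That is a chain from $v$ to~$z$, contrary to $A_d \cap Z = \emptyset$. So $v \notin B$, and there is a hyperplane $H \leq E$ which contains $B$ but not~$v$.

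\smallskip
\emph{Step 3: the complement.}
Put $W_k = H \cap V_k$ for $k \leq d$, and $W_k = V_k$ for $k > d$. Two linked vectors in~$E$ differ by an element of~$H$, so either both lie in $H$ or neither does. Hence the first $d-1$ maps preserve the $W_k$. So do the others, since $W_k = V_k$ beyond~$d$ and $Z \leq W_d$. Thus the $W_k$ form a submodule~$\Ww$. Moreover $x_1 \notin H$, so no $x_k$ lies in~$H$, and therefore $V_k = \Ff x_k \oplus W_k$ for $k \leq d$. We conclude that $\Vv = \Uu \oplus \Ww$.
\end{proof}

\begin{Caution}
One cannot simply follow a chain of nonzero vectors for as long as it lasts. Take the module
\[
\Ff \longleftarrow \Ff^2 \longrightarrow \Ff
\]
of~\cite[Example~2.10]{CdS}, whose maps are the first and second projections, and let $v = 1$. The chain $1 \sim (1,1) \sim 1$ spans a submodule with no complement. The stopping rule avoids it by looking at all chains together. Here $A_2 = \{(1,y) \mid y \in \Ff\}$ and $A_3 = \Ff$ contains~$0$, so we stop at $d = 2$ with $x_2 = (1,0)$. Then $H = B$ and $W_2 = 0 \oplus \Ff$, and we obtain the decomposition $\Ii(1,2) \oplus \Ii(2,3)$.
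\end{Caution}

\subsection{Counting the intervals}
\label{subsec:count}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Addendum~\ref{add:main}]
By Lemma~\ref{lem:split} and induction on $\sum_k \dim(V_k)$, the module $\Vv$ is a direct sum of intervals. Fix any such decomposition. It gives each $V_k$ a basis, with one vector for each summand that is nonzero at~$k$. Each map sends a basis vector to the basis vector of the same summand in the target space, if there is one, and otherwise to zero.

For $S \subseteq \{1, \dots, k\}$, let $V_k(S)$ be the span of those basis vectors of $V_k$ whose summands have birth time in~$S$. From the description of the maps,
\[
f_k(V_k(S)) = V_{k+1}(S)
\qquad \text{or} \qquad
g_k^{-1}(V_k(S)) = V_{k+1}(S \cup \{k+1\}).
\]
Comparing with Definition~\ref{def:filt}, we get by induction on~$k$ that
\[
R^k_i = V_k(\{b^k_1, \dots, b^k_i\}), \qquad 0 \leq i \leq k.
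\]
Consequently, if $K$ is spanned by some of the basis vectors of~$V_k$, then the $i$-th entry of $\dim(\Rr_k \cap K)$ counts those among them that are born at~$b^k_i$.

Now $\Ker(f_k)$ is spanned by the basis vectors whose summands die at~$k$, and $\Img(g_k)$ by those whose summands do not. In both cases, therefore, $c^k_i$ is the number of summands that are born at $b^k_i$ and die at~$k$. Each interval is $\Ii(b^k_i,k)$ for exactly one pair $(i,k)$, so the theorem is proved.

Finally, $r^k_i$ counts the summands that are born at $b^k_i$ and are nonzero at~$k$. Those among them that are still nonzero at $k+1$ are counted by $r^{k+1}_i$ in case~$f$, where $b^k_i = b^{k+1}_i$, and by $r^{k+1}_{i+1}$ in case~$g$, where $b^k_i = b^{k+1}_{i+1}$. Subtracting gives the addendum.
\end{proof}

%------------------------------------------------------------------
\section{Spaces of Infinite Dimension}
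\label{sec:infinite}

Given the axiom of choice, the proof of Lemma~\ref{lem:split} is valid in any dimension. Only the induction on total dimension fails. The remedy is to remove all copies of $\Ii(1,d)$ at the same time.

\begin{Proposition}[{\cite{Ringel}}]
A zigzag module of length~$n$, with spaces of arbitrary dimension, is a direct sum of intervals.
\end{Proposition}

\begin{proof}
For each $d \leq n$, define $Z$, $E$ and $B$ by the formulas in the proof of Lemma~\ref{lem:split}. Call a chain $u_1 \sim \dots \sim u_d$ \emph{closed} if $f_d(u_d) = 0$ in case~$f$; in case~$g$ every such chain is closed. Let $X_d(\Vv) \leq V_1$ consist of the first terms of closed chains, and let $Y_d(\Vv) \leq X_d(\Vv)$ consist of the first terms of chains with $u_d \in Z$. We make three observations.
\begin{enumerate}
\item
Every nonzero vector of $V_1$ lies in $X_d(\Vv) \setminus Y_d(\Vv)$ for some~$d$. This is Step~1.
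\item
$B \cap V_1 = Y_d(\Vv)$. One inclusion is the comparison of components in Step~2, and the other is a telescoping sum.
\item
If $\Ww$ is a summand, then $X_d(\Ww) = X_d(\Vv) \cap W_1$ and $Y_d(\Ww) = Y_d(\Vv) \cap W_1$. This is seen by projecting chains to~$\Ww$.
\end{enumerate}

Fix $d$ and write $X_d(\Vv) = Y_d(\Vv) \oplus C$. Extend each vector $x^a_1$ of a basis of $C$ to a closed chain $x^a_1 \sim \dots \sim x^a_d$. By~(2), $C$ has a complement $H$ in~$E$ which contains~$B$. Define the submodule $\Ww$ from $H$ as in Step~3. Since $x^a_k \equiv x^a_1$ modulo~$H$, for each $k \leq d$ the vectors $x^a_k$ map to a basis of $E/H$. They therefore form a basis of a complement of $W_k$ in~$V_k$. So $\Vv$ is the direct sum of $\Ww$ and copies of $\Ii(1,d)$. Also $X_d(\Vv) \cap H = Y_d(\Vv)$, so (3) gives $X_d(\Ww) = Y_d(\Ww)$.

Do this for $d = 1, \dots, n$ in turn, each time replacing $\Vv$ by~$\Ww$. By~(3), the equalities already obtained persist. At the end $X_d = Y_d$ for all~$d$, so the first space of the remaining module is zero by~(1). Delete it, and use induction on~$n$.
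\end{proof}

%------------------------------------------------------------------
\section*{Concluding Remarks}

The quotient $E/B$ is the colimit of the first $d$ terms of the diagram, divided by the image of~$Z$. Such a quotient can be formed for a diagram of any shape. What is special about a path is Step~2: a relation which kills a vector at one end is nothing other than a chain starting from that vector. So the search that finds the interval also rules out the only obstruction to splitting it off.

We have been concerned only with the proof of the theorem. The construction is effective, but we make no claim that it competes with the algorithms of~\cite{CdS,CDN,JNT} as a way of computing barcodes.

%------------------------------------------------------------------
\end{document}
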